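\documentclass[twoside,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{assu}{Assumption}[section]

\newcommand\E{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\R{{\mathbb R}}
\newcommand\cH{{\mathcal H}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cI{{\mathcal I}}
\newcommand\cV{{\mathcal V}}
\newcommand\mE{{\mathscr E}}
\newcommand\fx{{\mathfrak x}}
\newcommand\fy{{\mathfrak y}}
\newcommand\sr{{\mathsf r}}
\newcommand\sF{{\mathsf F}}
\newcommand\eps{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\dist}{dist}
\newcommand\step[1]{\smallskip\noindent\textbf{\textit{#1}}}

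\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\title{{\bf Exponential mixing for stochastic nonlinear beam equations driven by a single L\'evy process}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a damped, hinged, extensible beam in a supersonic flow, forced by one real L\'evy process through a fixed spatial profile. For every non-zero regular profile, and every square integrable L\'evy process other than a compound Poisson process with drift, there is exactly one invariant measure, and it attracts the law of every solution. The convergence is exponential if the jumps have an exponential moment. The profile may be a single Fourier mode, or be supported in an arbitrarily short interval. Without the flow, the same conclusions hold if no sine coefficient of the profile vanishes.
\end{abstract}

\section{Introduction and Motivation}

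A beam whose ends are held a fixed distance apart stretches when it bends. Woinowsky-Krieger \cite{WK} accounted for this by adding to the Euler--Bernoulli equation a tension proportional to $\int u_x^2\,dx$. When one side of the beam is exposed to a supersonic flow, piston theory contributes a damping term and a term proportional to the slope. The result is the panel flutter equation
\begin{equation}\label{det}
u_{tt}+\beta u_t+u_{xxxx}-\Big(a+b\int_0^\pi u_x^2\,dx\Big)u_{xx}+\rho u_x=0 .
\end{equation}
Depending on the axial load $a$ and the flow parameter $\rho$, it has several buckled equilibria or self-sustained oscillations, see Holmes and Marsden \cite{HoMa}. Chaotic motions were found numerically by Dowell \cite{Do}.

Chow and Menaldi \cite{CM} perturbed the panel by white noise and constructed global solutions. Brze\'zniak, Maslowski and Seidler \cite{BMS} proved non-explosion and stability results for an abstract beam equation with Wiener noise. Brze\'zniak and Zhu \cite{BZ} did so for compensated Poisson random measures, and left the existence of an invariant measure as an open problem. For Wiener noise, existence was later proved by Brze\'zniak, Ondrej\'at and Seidler \cite{BOS}. These results do not say whether the long-time statistics of a randomly forced beam depend on its initial state.

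In this paper we answer that question for
\begin{equation}\label{intro}
u_{tt}+\beta u_t+u_{xxxx}-\Big(a+b\int_0^\pi u_x^2\,dx\Big)u_{xx}+\rho u_x=h(x)\,\dot L(t)
\end{equation}
with the hinged boundary conditions
\begin{equation}\label{hinged}
u=u_{xx}=0\quad\text{at }x=0,\pi,
\end{equation}
where $L$ is one real L\'evy process. We show that for $\rho\ne0$ the equation is mixing for \emph{every} non-zero regular profile $h$, whatever the values of $\beta>0$, $b>0$ and $a\in\R$. The process $L$ only has to be square integrable and to have either a Gaussian part or infinitely many jumps. Its L\'evy measure may be atomic and one-sided. Under an exponential moment condition the rate of mixing is exponential.

Earlier mixing theorems for degenerate noise and arbitrary damping put a structural condition on the forced directions. For wave equations, Martirosyan \cite{Ma} treats spatially non-degenerate noise. Hairer and Mattingly \cite{HM} and Kuksin, Nersesyan and Shirikyan \cite{KNS} need only a few modes for parabolic equations, provided that these generate all the others through the nonlinearity. Results under such saturation conditions have recently been obtained for equations without smoothing: by Chen, Xiang and Zhang \cite{CXZ} for Schr\"odinger equations with bounded noise, and by Liu and Lu \cite{LL} for the cubic wave equation with Brownian noise. Suitably structured noises localized in space are treated in \cite{LWXZZ,Ne}. For degenerate pure jump noise we refer to Peng, Zhai and Zhang \cite{PZZ} and to Zhang and Huang \cite{ZH}, where the noise is a subordinated Brownian motion.

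Saturation through the nonlinearity is not available for \eqref{intro}, since the nonlinear term leaves every set of sine modes invariant. We use the boundary instead. Let $\varphi$ be a solution of the adjoint linearized equation which does not see the noise. The roughness of $L$ forces $\int u_x\varphi_x\,dx=0$ at all times. When this identity is differentiated twice, the flow produces the boundary term $\rho[u_x\varphi_x]_0^\pi$, which observes $\varphi$ up to a compact error. Only a finite-dimensional space of such $\varphi$ can therefore remain. We remove it by oscillating the force rapidly, which turns the tension into a bilinear control. The resulting unique continuation property is stable under perturbation of the trajectory, so the random solution eventually acquires it.

Several tools come from earlier work. Separating terms by the quadratic variation of the noise, with non-adapted coefficients, goes back to Mattingly and Pardoux \cite{MP}. Fast oscillating controls are used as in Agrachev and Sarychev \cite{AS}, and the axial load was studied as a bilinear control by Ball, Marsden and Slemrod \cite{BaMaSl}. The reduction to a finite-dimensional space is the compactness--uniqueness argument of control theory. The passage from a dense range to a contracting coupling follows \cite{KNS}. Splitting the linearized flow into a contraction and a compact operator is taken from \cite{CXZ,LL}; as in \cite{LL}, we couple in a weaker norm and conclude with the weak Harris theorem of \cite{HMS}. In the absence of a Gaussian part we perturb the jump times, an idea of Carlen and Pardoux \cite{CP} which Kulik \cite{Ku} applied to ergodicity in finite dimensions.

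\section{Main results}

Let $\la\cdot,\cdot\ra$ be the inner product of $L^2(0,\pi)$, let $e_j=\sqrt{2/\pi}\sin jx$, and write $u_j=\la u,e_j\ra$. Let $A$ be the Dirichlet realization of $-\partial_x^2$, so that $Ae_j=j^2e_j$. For $s\in\R$ we denote by $H_s$ the Hilbert space with norm $\|u\|_s^2=\sum_{j\geq 1} j^{2s}u_j^2$. We put
\[
\cH_s=H_s\times H_{s-2},\qquad |(u,v)|_s^2=\|u\|_s^2+\|v\|_{s-2}^2 .
\]
The phase space is the energy space $\cH=\cH_2$. Balls $B(\fx,\eta)$ and the distance $\dist$ refer to $\cH$.

Fix $\beta>0$, $b>0$ and $a,\rho\in\R$. The operator $D=\rho\partial_x:H_1\to H_0$ is skew-symmetric, and hence also maps $H_0$ to $H_{-1}$. If $u\in H_2$, then $Du$ is the sum of an affine function and an element of $H_1$, both of size at most $C\|u\|_2$. In particular
\begin{equation}\label{Dj}
|(Du)_j|\le C\|u\|_2/j,\qquad \|Du\|_{1/4}\le C\|u\|_2 .
\end{equation}
For $m\in\R$ set $K_m=A^2+mA+D$. Then \eqref{intro}--\eqref{hinged} is the following system for $X=(u,v)$:
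\begin{equation}\label{SDE}
du=v\,dt,\qquad dv=-(\beta v+K_mu)\,dt+h\,dL,\qquad m=a+b\|u\|_1^2 .
\end{equation}
We call $m=m(t)$ the tension of the solution. The noise is
\[
L(t)=\gamma_0t+\sigma W(t)+\int_0^t\int_{\R\setminus\{0\}}z\,\tilde N(ds,dz),
\]
where $\gamma_0\in\R$, $\sigma\ge0$, $W$ is a Brownian motion, and $\tilde N$ is an independent compensated Poisson random measure with L\'evy measure $\nu$.

\begin{assu}\label{A-noise}
We have $\int z^2\,\nu(dz)<\infty$. Moreover, $\sigma>0$ or $\nu$ has infinite mass.
\end{assu}

\begin{assu}\label{A-h}
The profile $h$ belongs to $H_6$, and one of the following holds:
\begin{enumerate}
\item[(1)] $\rho\neq0$ and $h\ne0$;
\item[(2)] $\rho=0$ and $h_j\ne0$ for all $j$.
\end{enumerate}
\end{assu}

\begin{defi}\label{def-sol}
Let $\ell$ be a locally bounded real Borel function on an interval. We call $X=(u,v)$ a \textbf{solution driven by $\ell$} if $\bar X=(u,\bar v):=(u,v-\ell h)$ is a continuous $\cH$-valued mild solution of
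\[
u'=\bar v+\ell h,\qquad \bar v'=-\beta(\bar v+\ell h)-K_mu,\qquad m=a+b\|u\|_1^2 .
\]
If $\ell(t)=\int_0^tf(s)\,ds$, we say that $X$ is driven by the \textbf{control} $f$.
\end{defi}

\begin{remark}\label{rem-wp}
Mild solutions refer to the unitary group generated by $\mathcal A(u,v)=(v,-A^2u)$. The remaining terms form a continuous polynomial on $\cH$, and the energy estimate at the beginning of Section \ref{sec-proofs} excludes explosion. Hence solutions exist globally and are unique. On bounded sets of $\cH\times L^\infty(0,T)$, the map $(\bar X(0),\ell)\mapsto\bar X\in C([0,T];\cH)$ is Lipschitz, even when $\ell$ is measured in $L^1$. By the implicit function theorem it is real analytic in $\ell\in L^\infty$.

The choice $\ell=L$ gives the mild solution of \eqref{SDE}. It defines a stochastically continuous Feller semigroup $P_t$ on $\cH$.
\end{remark}

\begin{theorem}\label{T1}
Under Assumptions \ref{A-noise} and \ref{A-h}, equation \eqref{SDE} has exactly one invariant probability measure $\mu$ on $\cH$. It satisfies $\mu(H_4\times H_3)=1$. For every $\fx\in\cH$, the measures $P_t(\fx,\cdot)$ converge weakly on $\cH$ to $\mu$ as $t\to\infty$.
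\end{theorem}

To obtain a rate we restrict the large jumps.

\begin{assu}\label{A-exp}
There is $\eta_1>0$ such that $\int_{|z|>1}e^{\eta_1|z|}\,\nu(dz)<\infty$.
\end{assu}

\begin{theorem}\label{T2}
Under Assumptions \ref{A-noise}, \ref{A-h} and \ref{A-exp}, there are $C,\gamma>0$ such that
\[
\Big|P_tF(\fx)-\int F\,d\mu\Big|\le Ce^{C|\fx|_2^2}\,e^{-\gamma t}\big(\sup|F|+\operatorname{Lip}F\big)
\]
for all $t\ge0$, all $\fx\in\cH$ and all bounded Lipschitz functions $F:\cH\to\R$.
\end{theorem}

\begin{remark}
If $\rho=0$ and $h_j=0$, the subspace $\{u_j=v_j=0\}$ is invariant, and we make no claim about uniqueness. Nor do we treat compound Poisson noise, or the multiplicative noise, general tension laws, clamped ends and higher dimensions which the existence theory of \cite{BZ} allows.
\end{remark}

\section{The randomly forced panel}

Consider the equation
\begin{equation}\label{panel}
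u_{tt}+\beta u_t+\varkappa u_{xxxx}-\Big(a+b\int_0^lu_x^2\,dx\Big)u_{xx}+\rho u_x=h(x)\dot L(t),\qquad 0<x<l,
\end{equation}
with hinged ends and stiffness $\varkappa>0$. Linear changes of $x$ and $t$ reduce it to \eqref{intro} and preserve our assumptions. We may thus take $\varkappa=1$ and $l=\pi$.

The condition $h\in H_6$ means that $h$ lies in the Sobolev space $H^6(0,\pi)$ and that $h$, $h''$ and $h''''$ vanish at both ends. For $\rho\ne0$, Theorems \ref{T1} and \ref{T2} therefore apply to
\begin{enumerate}
\item a single mode $h(x)=\eps\sin jx$, for any $j\ge1$ and any $\eps\neq0$;
\item any non-zero $h\in C_c^\infty(0,\pi)$, however small its support.
\end{enumerate}
For the Woinowsky-Krieger beam, $\rho=0$, they apply to the smoothed point load $h=\sum_je^{-\eps j^2}e_j(x_0)e_j$, where $\eps>0$ and $x_0/\pi$ is irrational.

Assumptions \ref{A-noise} and \ref{A-exp} hold for Brownian motion, for gamma processes, for exponentially tempered stable processes, and for the pure jump process with $\nu=\sum_{n\ge1}\delta_{1/n!}$.

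The conclusions are not inherited from the deterministic equation. Let $a<-1$. For $\rho=0$, equation \eqref{det} has the equilibria $\pm\sqrt{(-1-a)/b}\;e_1$, which are non-degenerate. They persist for small $\rho$ by the implicit function theorem. So \eqref{det} has several invariant measures, while an arbitrarily weak noise of the above type leaves only one.

\section{Proofs}\label{sec-proofs}

Assumptions \ref{A-noise} and \ref{A-h} are in force throughout. The constants $c,C>0$ may change from line to line. Three elementary lemmas are proved in the Appendix.

We begin with the energy. Choose $C_0$ so that $C_0+as/2+bs^2/4\ge1+bs^2/8$ for all $s$, and put
\[
\mE(u,v)=C_0+\tfrac12\|v+\tfrac\beta2u\|_0^2+\tfrac{\beta^2}8\|u\|_0^2+\tfrac12\|u\|_2^2+\tfrac a2\|u\|_1^2+\tfrac b4\|u\|_1^4,\qquad r=\mE^{1/2}.
\]
Then $r\geq 1$ is comparable to $1+|(u,v)|_2+\|u\|_1^2$. Along unforced solutions, since $\la Du,u\ra=0$,
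\begin{equation}\label{energy}
\frac{d\mE}{dt}=-\frac\beta2\big(\|v\|_0^2+\|u\|_2^2+m\|u\|_1^2\big)-\la Du,v\ra\le-c\mE+C .
\end{equation}
For a solution driven by $\ell$ we get $\frac d{dt}\mE(\bar X)\le C(1+|\ell|)\mE(\bar X)$, which excludes explosion.

\begin{lem}\label{L-mom}
Let $X$ solve \eqref{SDE} with $X(0)=\fx$, and put $G_s=\sup_{s\le t\le s+1}r(X(t))$. Then
\[
\|G_s\|_{L^2(\Omega)}\le e^{-cs}r(\fx)+C,\qquad s\ge0 .
\]
Under Assumption \ref{A-exp} there is $\eta_0>0$ such that $\E e^{\eta G_s}\le C\exp(\eta e^{-cs}r(\fx))$ for $0<\eta\le\eta_0$ and $s\ge0$.
\end{lem}

\begin{proof}
The process $\mE(X)$ is a quadratic polynomial in $L$ with absolutely continuous coefficients, so the finite-dimensional It\^o formula applies. The first two derivatives of $r$ in the direction $(0,h)$ are bounded. Hence \eqref{energy} gives
\[
r(X(t))\le e^{-ct}r(\fx)+C+\int_0^te^{-c(t-t')}\,dM(t'),
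\]
where $M$ is a martingale whose integrands with respect to $dW$ and $\tilde N$ are bounded by $C$ and $C|z|$. For $t\in[s,s+1]$ the last term is at most $\sup_{t\le s+1}|\int_0^te^{-c(s-t')}dM(t')|$. By Doob's inequality, this variable is bounded in $L^2$ uniformly in $s$. Under Assumption \ref{A-exp} it has a uniform exponential tail, by the exponential supermartingale inequality and the bound $|e^y-1-y|\le y^2e^{|y|}$.
\end{proof}

By Lemma \ref{L-supp}, after replacing $(L,h)$ by $(-L,-h)$ if necessary, there is $\Lambda_0$ such that the noise can follow any bounded control $f\ge\Lambda_0$. We call such controls \emph{admissible}. The next lemma shows that a large constant load suppresses both buckling and flutter.

\begin{lem}\label{L-stab}
There are $\Lambda>\Lambda_0$ and an equilibrium $\fx_*=(u_*,0)\neq0$ for the control $f\equiv\Lambda$ which attracts all solutions with this control, uniformly on bounded subsets of $\cH$. Its tension $m_*$ is positive. Consequently, for all $R,\eta>0$ and all sufficiently large $t$,
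\begin{equation}\label{access}
\inf_{|\fx|_2\le R}P_t\big(\fx,B(\fx_*,\eta)\big)>0 .
\end{equation}
\end{lem}

\begin{proof}
For large $m_*$ a Neumann series shows that $g=K_{m_*}^{-1}h\in H_4$ exists and that $0<\|g\|_1\le C/m_*$. Put $\Lambda=\sqrt{(m_*-a)/b}\,/\|g\|_1$ and $u_*=\Lambda g$. This is an equilibrium with tension $m_*$, and $\Lambda\to\infty$ as $m_*\to\infty$.

For another solution put $w=u-u_*$ and $q=\|u\|_1^2-\|u_*\|_1^2$. Then
\[
w''+\beta w'+K_{m_*}w+bqAu=0,\qquad q'=2\la Au,w'\ra,\qquad 2\la Au,w\ra=q+\|w\|_1^2 .
\]
Therefore the function
\[
\mE_*=\tfrac12\|w'+\tfrac\beta2w\|_0^2+\tfrac{\beta^2}8\|w\|_0^2+\tfrac12\|w\|_2^2+\tfrac{m_*}2\|w\|_1^2+\tfrac b4q^2
\]
satisfies
\[
\mE_*'=-\frac\beta2\Big(\|w'\|_0^2+\|w\|_2^2+\frac{m+m_*}2\|w\|_1^2+\frac b2q^2\Big)-\la Dw,w'\ra .
\]
Here $m\ge a$ and $|\la Dw,w'\ra|\le\frac\beta4\|w'\|_0^2+\frac{\rho^2}\beta\|w\|_1^2$. Thus $\mE_*'\le-c\mE_*$ if $m_*$ is large. Finally, \eqref{access} follows from Lemma \ref{L-supp} and Remark \ref{rem-wp}.
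\end{proof}

The equation does not smooth, but solutions with an infinite past are regular. To see this we use the complex variable
\[
Z=v+(iA-\bar\lambda)u,\qquad\text{where }\lambda=-\tfrac\beta2+\tfrac i2m .
\]
Put $\kappa=|\lambda|^2+\frac i2m'$, and note that $m'=2b\la Au,v\ra$. A direct computation gives
\begin{equation}\label{Z}
(Z-\ell h)'=(iA+\lambda)(Z-\ell h)+\kappa u-Du+\ell\,(iA+\lambda)h .
\end{equation}
The propagator $U(t,s)=\exp\big(i(t-s)A+\int_s^t\lambda\big)$ equals $e^{-\beta(t-s)/2}$ times a unitary operator on each space of the complexified scale. For $s\le t$,
\begin{equation}\label{duhamel}
(Z-\ell h)(t)=U(t,s)(Z-\ell h)(s)+\int_s^tU(t,t')\big[\kappa u-Du+\ell\,(iA+\lambda)h\big](t')\,dt' .
\end{equation}

Let $X$ be a solution driven by $\ell$ on an interval containing $0$. We call $(X,\ell)$ \emph{$R$-tempered} if $\ell(0)=0$ and
\[
\max\big(|\bar X(t)|_2,|\ell(t)|\big)\le R(1+|t|)
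\]
on this interval. Let $\cK_R$ be the set of the values $X(0)$ of all $R$-tempered pairs on $(-\infty,0]$.

\begin{lem}\label{L-temp}
\begin{enumerate}
\item[(1)] The set $\cK_R$ is compact in $\cH$. Given $\eps>0$, every $R$-tempered pair on a sufficiently long interval $[-t,0]$ satisfies $\dist(X(0),\cK_R)\le\eps$.
\item[(2)] For an $R$-tempered pair on $(-\infty,T]$, the function $(u,v,K_mu)$ is locally bounded in $H_4\times H_3\times H_1$. If a sequence of $R$-tempered pairs converges to it locally uniformly in $\cH\times\R$, then these functions converge locally uniformly in $H_3\times H_3\times H_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $(X_n,\ell_n)$ be $R$-tempered on $[-t_n,0]$, where $t_n\to\infty$. It suffices to find a subsequence of $X_n(0)$ which converges in $\cH$ to a point of $\cK_R$.

The functions $\bar X_n$ are locally bounded in $\cH_2$ and locally equi-Lipschitz in $\cH_0$. Along a subsequence they converge locally uniformly in $\cH_1$, and $\ell_n$ converges locally weakly-$*$ in $L^\infty$. The tensions then converge locally uniformly. For a given tension the equation is linear, and it is well posed in both $\cH_0$ and $\cH_2$. So the limit is an $R$-tempered pair on $(-\infty,0]$, after a change of $\ell$ on a null set.

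Now apply \eqref{duhamel} on $[-t_n,0]$. The first term tends to zero in $H_0$, and the integral is bounded in $H_{1/4}$ by \eqref{Dj}. Hence $v_n(0)+iAu_n(0)=Z_n(0)+\bar\lambda_n(0)u_n(0)$ is precompact in $H_0$, and $X_n(0)$ converges in $\cH$.

(2) In this proof, ``$F\in H_s$'' means that $\|F(t)\|_s$ is bounded by a polynomial in $|t|$ which depends only on $R$. Write $\cI F(t)=\int_{-\infty}^tU(t,s)F(s)\,ds$. Integration by parts gives $\cI F=iA^{-1}[F-\cI(F'-\lambda F)]$. We let $s\to-\infty$ in \eqref{duhamel} and use this formula for $F=Du$. With $y=v-\lambda u$ we obtain
\begin{equation}\label{boot}
v+\tfrac\beta2u+i\big(Au+\tfrac m2u+A^{-1}Du\big)=\ell h+\cI\big(\kappa u+\ell\,(iA+\lambda)h\big)+iA^{-1}\cI(Dy).
\end{equation}
The terms containing $h$ are in $H_4$. At first $y\in H_0$, so the right side is in $H_1$. Taking real and imaginary parts, we get $v\in H_1$ and $u\in H_3$. Then $y\in H_1$, the right side is in $H_2$, and we get $v\in H_2$ and $u\in H_4$.

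Next we claim that
\begin{equation}\label{bessel}
\|\cI(Dy)(t)\|_1\le C\sup_{s\le t}e^{-\beta(t-s)/4}\|y(s)\|_2 .
\end{equation}
This is clear for the $H_1$ part of $Dy$. The affine part is a sum of two terms $f(s)g$, with $f$ scalar and $g$ fixed, $|g_j|\le C/j$. For such a term,
\[
j\,|(\cI(fg))_j(t)|\le C\Big|\int_{-\infty}^te^{-ij^2s}e^{\int_s^t\lambda}f(s)\,ds\Big| ,
\]
and Bessel's inequality on each interval of length $2\pi$ proves \eqref{bessel}. Thus the right side of \eqref{boot} is in $H_3$. The imaginary part of the left side is $A^{-1}K_mu-\frac m2u$. It follows that $v\in H_3$ and $K_mu\in H_1$.

For a convergent sequence, interpolation gives $u_n\to u$ in $H_3$ and $y_n\to y$ in $H_2$, locally uniformly. The scalars $\lambda_n$, $\kappa_n$ and $\ell_n$ also converge locally uniformly, and the distant past contributes uniformly little to $\cI$. By the same estimates, the right side of \eqref{boot} converges locally uniformly in $H_3$.
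\end{proof}

\begin{lem}\label{L-tight}
Let $\delta>0$.
\begin{enumerate}
\item[(1)] There is $R$ such that, for all $\eps,R_0>0$,
\[
\limsup_{t\to\infty}\ \sup_{r(\fx)\le R_0}\PP_\fx\big(\dist(X(t),\cK_R)>\eps\big)\le\delta .
\]
\item[(2)] For every $R$ there is $R'$ such that $P_t(\fx,\cK_{R'})\ge1-\delta$ for all $\fx\in\cK_R$ and $t\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{L-mom} and Chebyshev's inequality on unit intervals. Apply Doob's inequality to the martingale part of $L$ on the intervals $[(t-2^k)^+,t]$. Summing, we find that the pair $(X(t+\cdot),L(t+\cdot)-L(t))$ is $R_1$-tempered on $[-t,0]$ outside an event of probability at most
\[
CR_1^{-2}\big(1+r(\fx)^2(1+t)^{-2}\big).
\]
Part (1) now follows from Lemma \ref{L-temp}(1). If $\fx\in\cK_R$, we attach to this pair an $R$-tempered past of $\fx$. The result is $C(R+R_1)$-tempered on $(-\infty,0]$, which proves (2).
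\end{proof}

We turn to the main step, a unique continuation property for the equation
\begin{equation}\label{adj}
\varphi''-\beta\varphi'+A^2\varphi+m(t)A\varphi-D\varphi=0,\qquad\Phi=(\varphi,\varphi') .
\end{equation}
It is well posed, forward and backward, in $\cH_0$, $\cH_1$ and $\cH_2$. With $\zeta=\varphi'+iA\varphi$ we have $\varphi_x(t,0)=\sqrt{2/\pi}\operatorname{Im}\sum_j\zeta_j(t)/j$, and the same formula with signs $(-1)^j$ holds at $\pi$. By Lemma \ref{L-lac}(1), these traces extend to bounded maps
\[
\cH_1\ni\Phi(0)\mapsto\varphi_x(\cdot,0),\ \varphi_x(\cdot,\pi)\in L^2(0,T),
\]
which depend continuously, in operator norm, on $m\in C[0,T]$.

\begin{lem}\label{L-obs}
Let $m$ be Lipschitz on $[0,T]$. Let $\alpha_0,\alpha_\pi\in C[0,T]$ be such that neither $\alpha_0+\alpha_\pi$ nor $\alpha_0-\alpha_\pi$ vanishes identically. Suppose that solutions of \eqref{adj} satisfy $\Phi_n(0)\rightharpoonup0$ in $\cH_1$ and
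\[
\alpha_0\,\partial_x\varphi_n(\cdot,0)-\alpha_\pi\,\partial_x\varphi_n(\cdot,\pi)\to0\quad\text{in }L^2(0,T).
\]
Then $|\Phi_n(0)|_1\to0$.
\end{lem}

\begin{proof}
Put $\theta(t)=\frac12\int_0^t(\beta+im)$ and $\zeta^n=\varphi_n'+(iA-\frac\beta2+\frac i2m)\varphi_n$. As in \eqref{Z},
\[
(e^{-\theta}\zeta^n)'=iAe^{-\theta}\zeta^n+e^{-\theta}(\kappa\varphi_n+D\varphi_n).
\]
Since $\Phi_n(0)\to0$ in $\cH_0$, we have $\varphi_n\to0$ in $C([0,T];H_0)$. So the source tends to zero uniformly in $H_{-1}$, and $\varphi_n-A^{-1}\operatorname{Im}\zeta^n=-\frac m2A^{-1}\varphi_n$ tends to zero uniformly in $H_2$. By Lemma \ref{L-lac}(1), the hypothesis says that
\[
O_n(t):=\operatorname{Im}\sum_je^{\theta(t)}\big(\alpha_0(t)-(-1)^j\alpha_\pi(t)\big)c^n_je^{ij^2t}\to0\quad\text{in }L^2(0,T),
\]
where $c_j^n=\zeta_j^n(0)/j$ is weakly null in $l^2$. Split the sum into odd and even $j$. For $0\le\chi\in C_c(0,T)$, Lemma \ref{L-lac}(2) gives
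\[
\int\chi O_n^2\,dt=\frac12\sum_j|c_j^n|^2\int\chi e^{\beta t}\big(\alpha_0-(-1)^j\alpha_\pi\big)^2dt+o(1).
\]
We can choose $\chi$ so that the last integral is positive for both parities. Then $c^n\to0$ in $l^2$, and hence $\Phi_n(0)\to0$ in $\cH_1$.
\end{proof}

The next lemma says that nothing remains hidden if the tension can be varied freely.

\begin{lem}\label{L-irr}
Let $\rho\ne0$, $s\in\{1,2\}$ and $0\ne g\in H_{-s}$. In this lemma $\beta$ may be any real number. Let $Y\in\cH_s$. Suppose that for every $T>0$ there is a non-empty open set of $m\in C[0,T]$ for which the solution of
\begin{equation}\label{lin}
w''+\beta w'+K_{m(t)}w=0,\qquad(w,w')(0)=Y,
\end{equation}
satisfies $\la w(T),g\ra=0$. Then $Y=0$.
\end{lem}

\begin{proof}
The Dyson series shows that $w(T)$ is an entire function of $m\in L^1(0,T)$. Hence $\la w(T),g\ra=0$ for all $T$ and all $m\in L^1$. The initial data with this property form a closed subspace $\mathcal N\subset\cH_s$, which is invariant under all the propagators of \eqref{lin}. Taking $m=n$ on $[0,1/n]$ and letting $n\to\infty$, we see that $\mathcal N$ is invariant under $(w,w')\mapsto(w,w'-Aw)$. Therefore
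\begin{equation}\label{kick}
(w,w')\in\mathcal N\quad\Longrightarrow\quad Aw\in\mathcal N_0:=\{\psi\in H_{s-2}:(0,\psi)\in\mathcal N\}.
\end{equation}

For constants $m>|\rho|$ and $\xi\ge0$, put
\[
\mathcal R_0=(\xi+A^2+mA)^{-1},\qquad \mathcal R=(\xi+K_m)^{-1}=\mathcal R_0(1+D\mathcal R_0)^{-1}.
\]
Here $\|D\mathcal R_0\|\le|\rho|/m$ on $H_{s-2}$. Let $\psi\in\mathcal N_0$. The Laplace transform at a large $\theta$ of the solution with data $(0,\psi)$ is $(\mathcal R\psi,\theta\mathcal R\psi)$, with $\xi=\theta^2+\beta\theta$. It belongs to $\mathcal N$. So
\[
A\mathcal R\psi\in\mathcal N_0,\qquad\la\mathcal R\psi,g\ra=0
\]
for large $\xi$, and by analyticity for all $\xi\ge0$. Since $\mathcal R$ has dense range in $H_s$, the second relation gives $\mathcal N_0\ne H_{s-2}$.

Now take $\xi=m\to\infty$. Then $mA\mathcal R\to A(1+A)^{-1}$ strongly. The limit is self-adjoint and has the eigenvectors $e_j$ with distinct eigenvalues. Its closed invariant subspace $\mathcal N_0$ is thus spanned by some of the $e_j$. If $e_j\in\mathcal N_0$ and $e_k\notin\mathcal N_0$, then
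\[
0=m^2\la\mathcal Re_j,e_k\ra\longrightarrow-\frac{\la De_j,e_k\ra}{(1+j^2)(1+k^2)} .
\]
But $\la De_j,e_k\ra=4\rho jk/(\pi(k^2-j^2))\ne0$ when $|j-k|=1$. Hence $\mathcal N_0=\{0\}$, and \eqref{kick} gives $\mathcal N=\{0\}$.
\end{proof}

\begin{lem}\label{L-ctrl}
Let $\rho\ne0$ and $\fx\in\cH$.
\begin{enumerate}
\item[(1)] If $\fx\ne0$, then for each sign there is an admissible control on some $[0,T]$ such that the solution from $\fx$ satisfies $u_x(T,0)\pm u_x(T,\pi)\ne0$.
\item[(2)] If $0\ne\Phi(0)\in\cH_1$, there is an admissible control on some $[0,T]$ such that $\la\varphi(T),Ah\ra\ne0$. Here $\varphi$ solves \eqref{adj} with the tension of the solution from $\fx$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that one of these quantities vanishes for all $T$ and all admissible controls. It is analytic in $f\in L^\infty(0,T)$, and the set of admissible controls has non-empty interior. So it vanishes for all bounded controls.

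For $m\in C[0,T]$ let $w^m$ solve \eqref{lin} with $Y=\fx$. The set
\[
\mathcal O=\{m\in C[0,T]:\ m>a+b\|w^m\|_1^2\text{ on }[0,T]\}
\]
is open. It contains the tension of the unforced solution of the equation with $a+1$ in place of $a$. Fix $m\in\mathcal O$ and put
\[
\mu_2=\frac{m-a-b\|w^m\|_1^2}{b\|h\|_1^2}>0,\qquad\mu_3=-\frac{2\mu_2\la Aw^m,h\ra}{\|h\|_1^2}.
\]
At each time, the roots of $s^2-(\mu_3/\mu_2)s-\mu_2$ have opposite signs. The centred probability measure on these two roots has second moment $\mu_2$ and third moment $\mu_3$. By switching rapidly between the roots and smoothing, we obtain uniformly bounded $s_n\in C_c^\infty(0,T)$ with
\[
(s_n,s_n^2,s_n^3)\to(0,\mu_2,\mu_3)\quad\text{weakly-$*$ in }L^\infty .
\]
Use the control $f_n=s_n''+\beta s_n'$ and write the solution as $u_n=y_n+s_nh$. Then
\begin{gather*}
y_n''+\beta y_n'+K_{m_n}(y_n+s_nh)=0,\\
m_n=a+b\|y_n\|_1^2+2bs_n\la Ay_n,h\ra+bs_n^2\|h\|_1^2 .
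\end{gather*}
The averaged equation is
\[
y''+\beta y'+(A^2+D)y+\big(a+b\|y\|_1^2+b\mu_2\|h\|_1^2\big)Ay+b\big(2\mu_2\la Ay,h\ra+\mu_3\|h\|_1^2\big)Ah=0,
\]
and $w^m$ solves it. By Lemma \ref{L-av}, $y_n\to w^m$ in $C([0,T];H_2)$. Thus $u_n(T)\to w^m(T)$ in $H_2$, and $m_n\to m$ weakly-$*$. By Lemma \ref{L-av} again, the corresponding solutions of \eqref{adj} converge in $\cH_1$.

The quantity in question therefore vanishes for the linear equation with any $m\in\mathcal O$. This contradicts Lemma \ref{L-irr}. In case (1) we apply that lemma with $s=2$ and the functional $u\mapsto u_x(0)\pm u_x(\pi)$. In case (2) we apply it with $s=1$, $g=Ah$, and $(-\beta,-\rho)$ in place of $(\beta,\rho)$.
\end{proof}

\begin{proposition}\label{P-uc}
There are $T_*>0$ and a solution $X^*$ on $(-\infty,T_*]$, driven by $\ell^*(t)=\int_0^tf^*$ with $f^*$ admissible, such that $X^*=\fx_*$ and $f^*=\Lambda$ for $t\le0$, and the following holds.

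For every $R$ there is $n$ with this property. Let $(X,\ell)$ be $R$-tempered on $(-\infty,T_*]$ and within $1/n$ of $(X^*,\ell^*)$ on $[-n,T_*]$. Let $\Phi$ be an $\cH_2$-valued solution of \eqref{adj}, with the tension of $X$, such that
\begin{equation}\label{two}
\la Au,\varphi\ra=\la Ah,\varphi\ra=0\quad\text{on }[0,T_*].
\end{equation}
Then $\Phi=0$.
\end{proposition}

\begin{proof}
In Steps 1--3 we assume that $\rho\ne0$.

\step{Step 1: A boundary identity.} For a tempered pair on $(-\infty,T]$ define $\cL_X:\cH_1\to L^2(0,T)^2$ by
\[
\cL_X\Phi(0)=\Big(\rho\,[u_x\varphi_x]_{x=0}^{x=\pi}+\la2K_mu+\beta v,A\varphi\ra-\la A(2v+\beta u),\varphi'\ra,\ \ \la Ah,\varphi\ra\Big).
\]
This operator is bounded, by Lemma \ref{L-temp}(2). We claim that \eqref{two} implies $\cL_X\Phi(0)=0$ when $\Phi$ is $\cH_2$-valued.

Let $q=\la Au,\varphi\ra$. Since $\la Ah,\varphi\ra\equiv0$, we have $q'=\la A\bar v,\varphi\ra+\la Au,\varphi'\ra$ and $\la A\bar v,\varphi'\ra=\la Av,\varphi'\ra$. The bounds of Lemma \ref{L-temp}(2) allow us to differentiate again, term by term in the sine expansion:
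\begin{align*}
q''&=-\la\beta v+K_mu,A\varphi\ra+2\la Av,\varphi'\ra+\la Au,\beta\varphi'+D\varphi\ra-\la K_mu-Du,A\varphi\ra\\
&=-\la2K_mu+\beta v,A\varphi\ra+\la A(2v+\beta u),\varphi'\ra+\la Au,D\varphi\ra+\la Du,A\varphi\ra .
\end{align*}
The last two terms add up to $-\rho\int_0^\pi(u_x\varphi_x)_x\,dx$. As $q\equiv0$, the claim follows.

\step{Step 2: Construction of $X^*$.} Starting from $\fx_*$, apply Lemma \ref{L-ctrl}(1) twice. We obtain an admissible control on some $[0,T_1]$ along which neither of the functions $u^*_x(\cdot,0)\pm u^*_x(\cdot,\pi)$ vanishes identically.

If $\Phi_n(0)\rightharpoonup0$ in $\cH_1$, the inner products in $\cL_{X^*}\Phi_n(0)$ tend to zero pointwise and boundedly. So Lemma \ref{L-obs} gives
\begin{equation}\label{fred}
\Phi_n(0)\rightharpoonup0,\quad\cL_{X^*}\Phi_n(0)\to0\quad\Longrightarrow\quad|\Phi_n(0)|_1\to0 .
\end{equation}
In particular, the kernel of $\cL_{X^*}$ is finite-dimensional.

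Prolonging the control preserves \eqref{fred} and does not enlarge the kernel. If the kernel contains $\Phi(0)\ne0$, we apply Lemma \ref{L-ctrl}(2) to the terminal values of $X^*$ and $\Phi$. This gives a prolongation with a strictly smaller kernel. After finitely many prolongations, at some time $T_*$, the operator $\cL_{X^*}$ is injective. By \eqref{fred} it is then bounded below.

\step{Step 3: Stability.} Suppose that the assertion fails for some $R$ and every $n$. We may increase $R$ so that $(X^*,\ell^*)$ is $R$-tempered. By Step 1 there are $R$-tempered pairs $(X_n,\ell_n)$, converging locally uniformly to $(X^*,\ell^*)$, for which $\cL_{X_n}$ is not injective. But Lemma \ref{L-temp}(2) and the continuity of the trace maps give $\cL_{X_n}\to\cL_{X^*}$ in operator norm. This contradicts Step 2.

\step{Step 4: The case $\rho=0$.} Take $X^*\equiv\fx_*$. Equation \eqref{adj} is now diagonal. If $\varphi$ satisfies \eqref{two}, then $\psi=\sum_jjh_j\varphi_je_j$ is another solution, and
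\[
\psi_x(t,0)=\sqrt{2/\pi}\,\la Ah,\varphi(t)\ra=0 .
\]
Since all $h_j\ne0$, it suffices to repeat Step 3 for the operator $(\psi,\psi')(0)\mapsto\psi_x(\cdot,0)$. For $m\equiv m_*$ this operator satisfies \eqref{fred} on every $[0,T]$, by Lemma \ref{L-obs}. Its kernels are finite-dimensional and decrease with $T$, so they are constant from some $T_*$ on. The limiting kernel is invariant under the flow. If it were non-zero, its complexification would contain an eigenvector of the generator. As $j^4+m_*j^2$ is strictly increasing, this would be a multiple of $(e_j,\theta e_j)$ for some $j$ and $\theta$. This is impossible because $e_j'(0)\ne0$. So the operator is bounded below.
\end{proof}

We now return to the random solution. Let $J_{s,t}$ be the propagator in $\cH_0$ of the linearized equation
\begin{equation}\label{linearized}
w''+\beta w'+K_mw+2b\la Au,w\ra Au=0,
\end{equation}
and let $\mathbf h=(h,-\beta h)$. By Definition \ref{def-sol}, $\mathbf h$ is the direction in which a variation of $\ell$ acts.

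\begin{proposition}\label{P-dense}
For all $R,\delta>0$ there is $T_0$ such that, for $T\ge T_0$ and $\fx\in\cK_R$,
\[
\PP_\fx\big(\operatorname{span}\{J_{s,T}\mathbf h:0\le s\le T\}\text{ is dense in }\cH_0\big)\ge1-\delta .
\]
\end{proposition}

\begin{proof}
\step{Step 1: Duality.} The pairing $\la w',\varphi\ra+\la w,\beta\varphi-\varphi'\ra$ identifies the dual of $\cH_0$ with $\cH_2$. It is constant in time when $w$ solves \eqref{linearized} and
\begin{equation}\label{fulladj}
\varphi''-\beta\varphi'+A^2\varphi+mA\varphi-D\varphi+2b\la Au,\varphi\ra Au=0 .
\end{equation}
So a functional which annihilates the span corresponds to an $\cH_2$-valued solution of \eqref{fulladj} with $\la\varphi',h\ra\equiv0$ on $[0,T]$.

\step{Step 2: Almost surely, every such solution satisfies \eqref{two} on $[0,T]$.} Call a bounded function $F$ \emph{negligible} on $[t_1,t_2]$ if
\[
\int_{t_1}^{t_2-\eps}|F(t+\eps)-F(t)|^2dt=o(\eps)\quad\text{as }\eps\to0 .
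\]
Almost surely, $L$ is negligible on no interval. Indeed, if $\nu$ is infinite, every interval contains a jump, which rules out negligibility. Otherwise $\sigma>0$, and every interval contains a rational subinterval without jumps. On it the integral for $W$, divided by $\eps$, converges to the length in probability, hence almost surely along a fixed subsequence. Lipschitz functions are negligible, and multiplication by them preserves negligibility. So on a single event of probability one,
\begin{equation}\label{rough}
Y\text{ Lipschitz},\quad YL\text{ negligible on }[0,T]\quad\Longrightarrow\quad Y\equiv0 .
\end{equation}

Put $q=\la Au,\varphi\ra$, $k=\la Ah,\varphi\ra$, $p=\la Au,h\ra$ and $g=A^2h+Dh$. Testing \eqref{fulladj} with $h$ gives
\begin{equation}\label{tested}
\la\varphi,g\ra+mk+2b\,qp=0 .
\end{equation}
Since $\fx\in\cK_R$, Lemma \ref{L-temp}(2) applies to $X$ on $[0,T]$. Thus $\bar v$, $Au$ and $\varphi$ are bounded in $H_2$ and Lipschitz in $H_0$, while $\varphi'$ is bounded in $H_0$ and Lipschitz in $H_{-2}$. Writing $\approx$ for equality up to a Lipschitz function, we get
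\[
m'\approx2bpL,\qquad p'\approx\|h\|_1^2L,\qquad q'\approx kL,\qquad k'\approx0 .
\]
Differentiating \eqref{tested}, we obtain
\[
\la\varphi',g\ra+2b\big(2pk+\|h\|_1^2q\big)L\approx0 .
\]

The function $\la\varphi',g\ra$ is negligible. To see this, note that $\zeta=\varphi'+iA\varphi$ solves $\zeta'=iA\zeta+F$ with $F\in C([0,T];H_0)$. Hence
\[
\sum_jg_j\big(\zeta_j(t+\eps)-\zeta_j(t)\big)=\sum_j(e^{i\eps j^2}-1)g_j\zeta_j(t)+O(\eps).
\]
By \eqref{Dj}, $|g_j|\le C/j$. So the multipliers $\eps^{-1/2}(e^{i\eps j^2}-1)g_j$ are uniformly bounded, and each of them tends to zero with $\eps$. Lemma \ref{L-lac}(1) and dominated convergence give negligibility.

Now \eqref{rough} yields $2pk+\|h\|_1^2q\equiv0$. One more differentiation gives $3\|h\|_1^2kL\approx0$. Hence $k\equiv0$, and then $q\equiv0$. In particular, \eqref{fulladj} reduces to \eqref{adj}.

\step{Step 3: The solution passes near $X^*$.} Take $R'$ from Lemma \ref{L-tight}(2), with $\delta/4$ in place of $\delta$. Start a solution at time $-t_1$ from a point of $\cK_{R'}$ and drive it by $\ell^*$. By Lemma \ref{L-stab} it is bounded on $[-t_1,T_*]$, uniformly in $t_1$ and in the starting point. As $t_1\to\infty$ it converges to $X^*$ on compact intervals, again uniformly.

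Consider any pair with the same starting point and $\ell(0)=0$ which stays within distance $1$ of this one. After a tempered past is attached, it is $R''$-tempered on $(-\infty,T_*]$, with $R''$ independent of $t_1$. Choose $n$ for $R''$ by Proposition \ref{P-uc}, then choose $t_1$ large, and put $T_2=t_1+T_*$. By Lemma \ref{L-supp} and Remark \ref{rem-wp}, there is $p_0>0$ with the following property. Whenever $X(jT_2)\in\cK_{R'}$, with conditional probability at least $p_0$ the solution, with time origin moved to $jT_2+t_1$, satisfies the hypotheses of Proposition \ref{P-uc}.

With probability at least $1-\delta/2$, we have $X(jT_2)\in\cK_{R'}$ for at least half of the indices $0\le j<N$. So the above event occurs before time $NT_2$ with probability at least $1-\delta/2-(1-p_0)^{N/2}$. If it occurs and $T\ge NT_2$, then Step 2 and Proposition \ref{P-uc} show that the solution of Step 1 vanishes on a subinterval, and therefore on $[0,T]$.
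\end{proof}

Next we use this density to bring two solutions together.

\begin{lem}\label{L-step}
For all $R,\delta>0$ there are an integer $T\geq 1$ and constants $\eps,C>0$ with the following property. Let
\begin{equation}\label{G}
\dist(\fx,\cK_R)\le\eps,\qquad\dist(\fy,\cK_R)\le\eps,\qquad|\fx-\fy|_0\le\eps .
\end{equation}
Then there is a coupling $(L,\tilde L)$ of two copies of the noise on $[0,T]$, measurable in $(\fx,\fy)$, and a partition into three events called success, neutral and failure. On the neutral event $\tilde L=L$. On success, the solutions $X,\tilde X$ from $\fx,\fy$ satisfy
\begin{equation}\label{squeeze}
|\tilde X(T)-X(T)|_0\le e^{-\beta T/3}|\fy-\fx|_0 .
\end{equation}
Moreover, $\PP(\text{success})\ge1-\delta$ and $\PP(\text{failure})\le C|\fx-\fy|_0$.
\end{lem}

\begin{proof}
Take an integer $T$ from Proposition \ref{P-dense}, with $\delta/4$ in place of $\delta$. Fix $\fx^0\in\cK_R$.

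\step{Step 1: Coordinates on the noise.} Let $N\ge1$. If $\sigma>0$, consider the first $N$ Gaussian coefficients of the Brownian bridge $W(t)-tW(T)/T$ in the basis $\sin(j\pi t/T)$. Let $\tau_1,\dots,\tau_N$ be their images under their distribution functions. If $\sigma=0$, list in random order the jumps of modulus larger than $1/N$ on $[0,T]$, and let $T\tau_j$ be their times.

In both cases $L=\ell_{\vartheta,\tau}$, where $\vartheta$ contains the remaining randomness. Given $\vartheta$, the vector $\tau$ is uniform on $(0,1)^{q}$ for some $q=q(\vartheta)<\infty$. The values $\ell_{\vartheta,\tau}(0)$ and $\ell_{\vartheta,\tau}(T)$ do not depend on $\tau$.

Let $\tau$ and $\tau+\xi$ tend to a point $\tau^0\in(0,1)^q$. Then $\ell_{\vartheta,\tau+\xi}-\ell_{\vartheta,\tau}$ is $O(|\xi|)$ in $L^1$. For each continuous vector-valued function $F$,
\[
\int_0^TF\,(\ell_{\vartheta,\tau+\xi}-\ell_{\vartheta,\tau})\,ds=\sum_j\xi_j\int F\,d\varpi_j+o(|\xi|).
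\]
Here $\varpi_j$ is a non-zero multiple of $\sin(j\pi s/T)\,ds$ in the first case, and of the Dirac mass at $T\tau_j^0$ in the second.

\step{Step 2: Linearization.} Let $X$ and $\tilde X$ correspond to $(\fx,\ell_{\vartheta,\tau})$ and $(\fy,\ell_{\vartheta,\tau+\xi})$. Let $\tilde J$ be the propagator in $\cH_0$ of
\begin{equation}\label{secant}
w''+\beta w'+K_mw+b\la A(u+\tilde u),w\ra A\tilde u=0 .
\end{equation}
Subtracting the two equations, we obtain the exact formula
\[
\tilde X(T)-X(T)=\tilde J_{0,T}(\fy-\fx)+\int_0^T\tilde J_{s,T}\mathbf h\,(\ell_{\vartheta,\tau+\xi}-\ell_{\vartheta,\tau})(s)\,ds .
\]
Let now also $\fx,\fy\to\fx^0$ in $\cH$. Then $\tilde J_{s,T}$ converges in operator norm, uniformly in $s$, to the propagator $J_{s,T}$ along the solution given by $(\fx^0,\vartheta,\tau^0)$. With $\mathcal M\xi=\sum_j\xi_j\int J_{s,T}\mathbf h\,\varpi_j(ds)$ we get, in $\cH_0$,
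\begin{equation}\label{taylor}
\tilde X(T)-X(T)=J_{0,T}(\fy-\fx)+\mathcal M\xi+o\big(|\fy-\fx|_0+|\xi|\big).
\end{equation}

For a solution of \eqref{linearized}, the variable $Z=w'+(iA-\bar\lambda)w\in H_{-2}$ satisfies
\[
Z'=(iA+\lambda)Z+\kappa w-Dw-2b\la Au,w\ra Au ,
\]
and the source is bounded in $H_{-1}$. Hence $J_{0,T}$ is $e^{-\beta T/2}$ times an isometry of $\cH_0$, plus a compact operator.

As $N\to\infty$ the ranges of $\mathcal M$ increase. Almost surely the closure of their union contains all $J_{s,T}\mathbf h$, because the sines are complete, respectively because the jump times are dense. On the event in Proposition \ref{P-dense}, we can therefore approximate the compact operator in norm by operators $-\mathcal M\Psi$, with $\Psi:\cH_0\to\R^q$ bounded and linear. Fix $N$ so large that, with probability greater than $1-\delta/2$, some $\Psi$ satisfies
\begin{equation}\label{Psi}
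\|J_{0,T}+\mathcal M\Psi\|<e^{-\beta T/3} .
\end{equation}

\step{Step 3: A measure preserving shift.} For each $q$ fix a dense sequence $(\Psi_{q,j})_{j\ge1}$ of bounded linear maps $\cH_0\to\R^q$. Call an open dyadic cube $Q\subset(0,1)^q$ of side $2^{-n}$ \emph{good} for $\vartheta$ if $q\le n$ and there is $j\le n$ with this property: \eqref{squeeze} holds whenever
\[
\fx,\fy\in B(\fx^0,1/n),\qquad\xi=\Psi_{q,j}(\fy-\fx),\qquad\tau,\ \tau+\xi\in Q .
\]
By continuity this can be checked on a countable set, so it is a measurable condition on $\vartheta$. By \eqref{taylor}, almost every point satisfying \eqref{Psi} lies in a good cube for all large $n$. Fix $n$ such that $\tau$ lies in a good cube with probability greater than $1-\delta/2$.

Let $\fx,\fy\in B(\fx^0,1/n)$. On each good cube take the least $j$ as above, regard the cube as a torus, and translate $\tau$ by $\Psi_{q,j}(\fy-\fx)$. Outside the good cubes leave $\tau$ unchanged; this is the neutral event. The resulting map $\tau\mapsto\tilde\tau$ preserves Lebesgue measure, so $\tilde L=\ell_{\vartheta,\tilde\tau}$ has the law of $L$. We declare failure if the translation wraps around the torus, and success on the rest of the good cubes. Failure has probability at most $n2^n\max_{q,j\le n}\|\Psi_{q,j}\|\,|\fy-\fx|_0$.

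Finally, cover $\cK_R$ by finitely many balls $B(\fx^0,1/(2n))$, where $n=n(\fx^0)$. By compactness, points of $\cK_R$ which are close in $\cH_0$ are uniformly close in $\cH$. So for small $\eps$ every pair satisfying \eqref{G} lies in one of the balls $B(\fx^0,1/n)$. We use the first such ball, and decrease $\eps$ so that $C\eps\le\delta/2$.
\end{proof}

We also need a bound on the separation of two solutions driven by the same noise. Let $G_k,\tilde G_k$ be as in Lemma \ref{L-mom}. We claim that
\begin{equation}\label{lip}
|\tilde X(k+1)-X(k+1)|_0\le e^{C_*(G_k+\tilde G_k)}\,|\tilde X(k)-X(k)|_0 .
\end{equation}
Indeed, $w=\tilde u-u$ solves \eqref{secant}. Put $G=G_k+\tilde G_k\geq1$ and write $w=w^0+w^1$, where $w^0$ solves \eqref{lin} with the same data as $w$ at time $k$. Since $|m|\le CG$, the part $w^0$ grows at rate at most $CG$ in $\cH_0$. The part $w^1$ has zero data and solves \eqref{secant} with a source bounded in $H_{-1}$ by $CG^2\|w^0\|_0$. In $\cH_1$, solutions of \eqref{secant} grow at rate at most $C(1+\|u\|_1^2+\|\tilde u\|_1^2)\le CG$. This gives the factor $(1+CG^2)e^{CG}$, and \eqref{lip} follows.

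For a coupling on $[0,t]$ of the solutions from $\fx$ and $\fy$, with $t$ an integer, we write
\[
d=|\fx-\fy|_0,\qquad\sr=r(\fx)+r(\fy),\qquad\Gamma=C_*\sum_{0\le k<t}(G_k+\tilde G_k).
\]
The values of $d$ and $\sr$ at time $t$ are denoted by $d^+$ and $\sr^+$. By Lemma \ref{L-mom} there is $C_1$ such that, for all large $t$ and every coupling,
\begin{equation}\label{Gam}
\|\Gamma/t\|_{L^2}\le C_1(1+\sr/t),\qquad\|\sr^+\|_{L^2}\le\sr/2+C_1 .
\end{equation}

\begin{proposition}\label{P-block}
For all $\delta,R_0>0$ there are arbitrarily large integers $t$ with the following property. There exist $d_*,C_2>0$ and a coupling on $[0,t]$, measurable in $(\fx,\fy)\in\cH^2$, with an event $\sF$, such that
\begin{enumerate}
\item[(1)] $d^+\le e^\Gamma d$ outside $\sF$;
\item[(2)] $\PP(\sF)\le C_2\,\E(1\wedge e^\Gamma d)$;
\item[(3)] $\PP(d^+>e^{-\beta t/6}d)\le\delta$ whenever $\sr\le R_0$ and $d\le d_*$.
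\end{enumerate}
\end{proposition}

\begin{proof}
Let $\delta_1>0$. Take $R$ from Lemma \ref{L-tight}(1) and $T,\eps$ from Lemma \ref{L-step}, both with $\delta_1$. Let $t=nT$. On each interval $[kT,(k+1)T]$ use the coupling of Lemma \ref{L-step} if the current pair satisfies \eqref{G}, and use equal noises otherwise. Let $\sF$ be the event that some step fails. Up to the first failure, the distance at the times $kT$ is at most $e^\Gamma d$, by \eqref{lip} and \eqref{squeeze}. This gives (1) and (2).

Let $\sr\le R_0$, and let $B_k$ be the event that step $k$ is not a success. By Lemma \ref{L-tight}(1) there is $k_0$, independent of $n$, such that for $k\ge k_0$ each solution is within $\eps$ of $\cK_R$ at time $kT$ with probability at least $1-2\delta_1$. For fixed $n$, both $\PP(\sF)$ and $\PP(e^\Gamma d>\eps)$ tend to zero uniformly as $d\to0$. So $\PP(B_k)\le6\delta_1$ for $k_0\le k<n$, provided that $d\le d_*$ with $d_*=d_*(n)$ small.

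Let $\Gamma_k$ be the contribution of step $k$ to $\Gamma$. Outside $\sF$,
\[
d^+\le e^{-\beta t/3+S}d,\qquad\text{where }S=\sum_{k<n}(\Gamma_k+\beta T/3)1_{B_k} .
\]
Lemma \ref{L-mom} and the Cauchy--Schwarz inequality give $\E S\le C(\sqrt{\delta_1}\,t+k_0T+R_0)$, with $C$ independent of $\delta_1$, $T$ and $n$. Choose $\delta_1$ small and then $n$ large, so that $\PP(S>\beta t/6)\le\delta/2$. Finally decrease $d_*$ so that $\PP(\sF)\le\delta/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\step{Step 1: Existence.} By Lemma \ref{L-tight}(1), every sequence $P_{t_n}(\fx,\cdot)$ with $t_n\to\infty$ is tight in $\cH$, and so is the corresponding sequence of time averages. Since $P_t$ is Feller, the Krylov--Bogoliubov argument gives an invariant measure. By the same lemma, every invariant measure is concentrated on $\bigcup_R\cK_R\subset H_4\times H_3$.

\step{Step 2: Asymptotic coupling of nearby points.} Put $\omega=\beta/(24C_1)$. Choose $\delta$ and $R_0$ so that
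\[
\sqrt\delta\,(\beta/6+2C_1)\le\beta/24,\qquad C_1+\omega C_1-\omega R_0/4\le-\beta/12 .
\]
Apply Proposition \ref{P-block} with $t\ge\max(R_0,4C_1/\omega)$ large enough for \eqref{Gam}. Put $\chi=-\beta/6$ if $d^+\le e^{-\beta t/6}d$, and $\chi=\Gamma/t$ otherwise. Then $d^+\le e^{t\chi}d$ outside $\sF$. Treating the cases $\sr\le R_0$ and $\sr>R_0$ separately, we get from \eqref{Gam} that
\begin{equation}\label{drift}
\E(\chi+\omega\sr^+)\le\omega\sr-\beta/12\qquad\text{whenever }d\le d_* .
\end{equation}

Iterate this coupling, and use a subscript $n$ for the $n$th block and for the values at its end. Start with $\fx,\fy\in B(\fx_*,1)$ and $0<d_0\le1\wedge d_*^2$. Let $n_*$ be the first $n\geq1$ for which $\sF_n$ occurs or
\[
d_n>e^{-y_n},\qquad y_n:=\tfrac12\log(1/d_0)+\beta tn/24 .
\]
Let $M_n$ be the martingale obtained by summing the conditionally centred variables $\chi_k+\omega\sr_k$ over $1\le k\le n$. By \eqref{Gam}, its increments and the variables $\Gamma_n$ are bounded in $L^2$, uniformly in $n$, $\fx$ and $\fy$.

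If $n_*=n$ and $\sF_n$ does not occur, then \eqref{drift} gives $t^{-1}\log(d_n/d_0)\le\omega\sr_0-\beta n/12+M_n$. Consequently
\[
\sup_n\,(M_n-\beta n/24)>(2t)^{-1}\log(1/d_0)-\omega\sr_0 .
\]
By Doob's inequality on dyadic blocks, the probability of this event tends to zero with $d_0$. By Proposition \ref{P-block}(2) and Chebyshev's inequality, the probability of stopping through a failure is at most
\[
C_2\sum_{n\ge0}\E\big(1\wedge e^{\Gamma_{n+1}-y_n}\big)\le C\sum_{n\ge0}\big(e^{-y_n/2}+y_n^{-2}\big),
\]
which also tends to zero with $d_0$. Hence there is a ball $B$ centred at $\fx_*$ such that $\PP(n_*<\infty)\le1/2$ for $\fx,\fy\in B$. On $\{n_*=\infty\}$ we have $d_n\to0$.

\step{Step 3: Convergence.} Let $F:\cH\to\R$ be bounded, and Lipschitz with respect to $|\cdot|_0$. Put
\[
\Theta(\fx,\fy)=\limsup_{n\to\infty}|P_{nt}F(\fx)-P_{nt}F(\fy)|,\qquad\Theta^*=\sup_{\cH^2}\Theta .
\]
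The Markov property at $n_*$ and Fatou's lemma give $\Theta\le\Theta^*/2$ on $B\times B$.

By Lemma \ref{L-mom} and \eqref{access}, there is $p>0$ such that every $\fx$ satisfies $P_s(\fx,B)\ge p$ for all large $s$. Run two independent solutions from $\fx$ and $\fy$ up to a large multiple of $t$, and use Fatou's lemma again. This gives $\Theta(\fx,\fy)\le(1-p^2/2)\Theta^*$. Therefore $\Theta^*=0$.

Integrating in $\fy$ against any invariant measure $\mu$, we find that $P_{nt}F(\fx)\to\int F\,d\mu$. Such functions $F$ determine Borel measures on $\cH$, so $\mu$ is unique. By tightness, $P_{nt}(\fx,\cdot)\to\mu$ weakly on $\cH$.

Finally, let $F\in C_b(\cH)$ and $t_k=n_kt+s_k\to\infty$, with $s_k\to s\in[0,t]$. Then $P_{s_k}F\to P_sF$ uniformly on compact sets. Hence $P_{t_k}F(\fx)\to\int P_sF\,d\mu=\int F\,d\mu$.
\end{proof}

For the second theorem we use the weak Harris theorem \cite[Theorem 4.8]{HMS} in the following form. Let $V\geq 0$ be continuous, with $P_sV\le C_Ve^{-cs}V+K_V$ for all $s\geq0$. Let $\Delta:\cH^2\to[0,1]$ be symmetric and continuous, and let it vanish exactly on the diagonal. Write $\mathcal W_\Delta$ for the associated transportation cost. Suppose that for every sufficiently large multiple $t_*$ of some $t>0$ there is $q<1$ such that
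\[
\mathcal W_\Delta\big(P_{t_*}(\fx,\cdot),P_{t_*}(\fy,\cdot)\big)\le
\begin{cases}
q\,\Delta(\fx,\fy)&\text{if }\Delta(\fx,\fy)<1,\\
q&\text{if }V(\fx),V(\fy)\le4K_V .
\end{cases}
\]
Then for some $s>0$ the action of $P_s$ on probability measures contracts $\mathcal W_{\tilde\Delta}$ by the factor $1/2$, where $\tilde\Delta(\fx,\fy)^2=\Delta(\fx,\fy)(1+V(\fx)+V(\fy))$.

\begin{proof}[Proof of Theorem \ref{T2}]
\step{Step 1: A contracting distance.} Put $\eta=\eta_0/4$, $V=e^{\eta r}$ and $\cV=V(\fx)+V(\fy)\ge e^{\eta\sr/2}$. By Lemma \ref{L-mom} and concavity,
\[
P_sV\le CV^{e^{-cs}}\le Ce^{-cs}V+C .
\]
In particular $\int V\,d\mu<\infty$. Fix $\alpha_0\in(0,1]$ with $8C_*\alpha_0\le\eta_0$, and put $\alpha=\alpha_0/t$. H\"older's inequality with $2t$ factors and Lemma \ref{L-mom} give $\E e^{4\alpha\Gamma}\le Ce^{C\sr/t}$. Hence there is $C_3$, independent of $t$ and of the coupling, such that
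\begin{equation}\label{expmom}
\|e^{\alpha\Gamma}\cV^+\|_{L^2}\le C_3e^{C_3\sr/t} .
\end{equation}
Choose $\delta,\omega\in(0,1)$ and then $R_0$ so that
\[
q_0:=\max\big\{\tfrac12,\ e^{-\alpha_0\beta/6}+3C_3(\sqrt\delta+\omega)\big\}<1,\qquad4C_3\le\omega e^{\eta R_0/4} .
\]
Apply Proposition \ref{P-block} with $t\ge C_3\max(R_0,4/\eta)$. For $0<d\le d_*$ put
\[
Q=\E\big[1_{\sF^c}(d^+/d)^\alpha(1+\omega\cV^+)\big].
\]
If $\sr\le R_0$, parts (1) and (3) of that proposition and \eqref{expmom} give $Q\le q_0$. If $\sr>R_0$, part (1) and \eqref{expmom} give $Q\le2C_3e^{\eta\sr/4}\le\omega\cV/2$. In both cases $Q\le q_0(1+\omega\cV)$. By part (2),
\[
\PP(\sF)\le C_2d^\alpha\,\E e^{\alpha\Gamma}\le C_2C_3d^\alpha\cV .
\]

For $0<\bar d\le d_*$ define
\[
\Delta(\fx,\fy)=1\wedge\big[(d/\bar d)^\alpha(1+\omega\cV)\big].
\]
If $\Delta<1$, then $d<\bar d$, and the two estimates above yield
\[
\E\Delta^+\le\big(q_0+C_2C_3\omega^{-1}\bar d^{\,\alpha}\big)\Delta .
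\]
Fix $\bar d$ so that the factor is less than $1$. Then $\E\Delta^+\le\Delta$ for all pairs, so the first condition of the weak Harris theorem holds at all multiples of $t$. The second holds at all large multiples, by \eqref{access} applied to two independent solutions.

Since $\tilde\Delta\ge c(1\wedge d)$, there is $\gamma_1>0$ such that
\begin{equation}\label{weakrate}
\Big|P_sF(\fx)-\int F\,d\mu\Big|\le CV(\fx)e^{-\gamma_1s},\qquad s\ge0,
\end{equation}
whenever $|F|\le1$ and $F$ is $1$-Lipschitz with respect to $|\cdot|_0$.

\step{Step 2: The energy norm.} Let $\Pi_N$ be the projection onto the first $N$ modes. Apply \eqref{duhamel} on $[0,s]$ with $\ell=L-L(s)$. By Lemma \ref{L-mom}, each polynomial moment of $r(X)$ is bounded by $CV(\fx)$, uniformly in time. Together with \eqref{Dj}, this gives
\[
\E|(1-\Pi_N)X(s)|_2\le CV(\fx)\big(e^{-\beta s/4}+N^{-1/4}\big).
\]
Integrating against $\mu$ and letting $s\to\infty$, we also get $\int|(1-\Pi_N)\fx|_2\,\mu(d\fx)\le CN^{-1/4}$.

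Let $|F|\le1$ and let $F$ be $1$-Lipschitz on $\cH$. Then $F\circ\Pi_N$ is $N^2$-Lipschitz with respect to $|\cdot|_0$. By \eqref{weakrate},
\[
\Big|P_sF(\fx)-\int F\,d\mu\Big|\le CV(\fx)\big(N^2e^{-\gamma_1s}+N^{-1/4}+e^{-\beta s/4}\big).
\]
We take $N=\lceil e^{\gamma_1s/3}\rceil$ and note that $r(\fx)\le C(1+|\fx|_2^2)$.
\end{proof}

\section{Appendix}

We collect three facts of a standard kind which were used above.

\begin{lem}\label{L-supp}
Let Assumption \ref{A-noise} hold. After replacing $L$ by $-L$ if necessary, there is $\Lambda_0\in\R$ such that
\[
\PP\Big(\sup_{t\le T}\Big|L(t)-\int_0^tf(s)\,ds\Big|<\eta\Big)>0
\]
for all $T,\eta>0$ and all bounded Borel functions $f\ge\Lambda_0$.
\end{lem}

\begin{proof}
Write $L(t)=\gamma_\eps t+\sigma W(t)+L_\eps(t)+Y_\eps(t)$. Here $L_\eps$ is the compensated sum of the jumps of modulus at most $\eps$, $Y_\eps$ is the sum of the other jumps, and $\gamma_\eps=\gamma_0-\int_{|z|>\eps}z\,\nu(dz)$. The three processes are independent. By Doob's inequality, $\sup_{t\le T}|L_\eps(t)|<\eta/2$ with positive probability when $\eps$ is small. It remains to approximate $F(t)=\int_0^t(f-\gamma_\eps)\,ds$ to within $\eta/2$.

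If $\sigma>0$, we take $\Lambda_0=0$, let $\sigma W$ follow $F$, and require that $Y_\eps$ does not jump.

If $\sigma=0$, we may assume that $\nu((0,1))=\infty$. When $\int_{z<0}|z|\,\nu(dz)<\infty$, put $\Lambda_0=\gamma_0+\int_{z<0}|z|\,\nu(dz)$; then $F$ is non-decreasing. Otherwise put $\Lambda_0=0$; then the support of $\nu$ accumulates at zero from both sides. Choose a positive point of the support, and in the second case also a negative one, of modulus less than $\eta/10$. Take $\eps$ smaller than these moduli. Then $F$ is within $\eta/5$ of a step function whose finitely many steps have the chosen sizes. With positive probability, $Y_\eps$ has the same number of jumps, with nearly the same times and sizes. Since $F$ is continuous, this suffices.
\end{proof}

\begin{lem}\label{L-lac}
\begin{enumerate}
\item[(1)] If $\zeta'=iA\zeta+F$ on $[0,T]$, then for every complex sequence $(g_j)$,
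\[
\Big\|\sum_jg_j\zeta_j\Big\|_{L^2(0,T)}\le C_T\Big(\|(g_j\zeta_j(0))\|_{l^2}+\int_0^T\|(g_jF_j(s))\|_{l^2}\,ds\Big).
\]
\item[(2)] Let $c^n,d^n\rightharpoonup0$ in $l^2$, and let $\chi\in C_c(\R;\mathbb C)$. Then
\[
\int\chi(t)\sum_{j\geq1}c_j^ne^{ij^2t}\sum_{k\geq1}d_k^ne^{\pm ik^2t}\,dt
\]
equals $o(1)$ for the upper sign, and $\big(\int\chi\big)\sum_jc_j^nd_j^n+o(1)$ for the lower sign.
\end{enumerate}
\end{lem}

\begin{proof}
The functions $e^{ij^2t}$ are orthogonal on every interval of length $2\pi$. Together with Duhamel's formula and Minkowski's inequality, this gives (1).

In (2), replace $\chi$ by its $2\pi$-periodization and integrate over one period. The product of the two sums is bounded in $L^1$. By uniform approximation it is therefore enough to consider $\chi(t)=e^{-iNt}$ with $N\in\mathbb Z$. The equation $j^2\pm k^2=N$ has finitely many solutions, except for the lower sign and $N=0$. Each single term $c_j^nd_k^n$ tends to zero.
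\end{proof}

\begin{lem}\label{L-av}
Let $F_1,\dots,F_k:\cH_s\to\cH_s$ be Lipschitz on bounded sets, and let $\theta_j^n\to\theta_j$ weakly-$*$ in $L^\infty(0,T)$. Suppose that $Y'=\mathcal AY+\sum_j\theta_jF_j(Y)$ has a mild solution on $[0,T]$. Then the solutions with coefficients $\theta_j^n$ and the same initial value exist on $[0,T]$ for large $n$, and they converge to $Y$ in $C([0,T];\cH_s)$.
\end{lem}

\begin{proof}
The functions $t\mapsto e^{-t\mathcal A}F_j(Y(t))$ are continuous. Hence
\[
\sup_{t\le T}\Big|\int_0^t(\theta_j^n-\theta_j)(t')\,e^{-t'\mathcal A}F_j(Y(t'))\,dt'\Big|_s\to0 .
\]
Subtract the two mild formulations and apply Gronwall's lemma up to the first time at which the distance reaches $1$.
\end{proof}

\end{document}
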